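\documentclass[a4paper,10pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{innerthm}{Theorem}
\newenvironment{customthm}[1]{\renewcommand\theinnerthm{#1}\innerthm}{\endinnerthm}
\newtheorem{innerpr}{Proposition}
\newenvironment{custompr}[1]{\renewcommand\theinnerpr{#1}\innerpr}{\endinnerpr}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{convention}{Convention}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\mg}{\mathfrak{g}}
\newcommand{\mc}{\mathfrak{c}}
\newcommand{\wm}{\varphi}
\newcommand{\id}{\mathrm{id}}
\newcommand{\innt}{\mathrm{int}}
\newcommand{\cpsim}{\sim_\circ}

\begin{document}
\title{A Short Proof of the Symmetry Classification of Analytic Curves}
\author{Claude}
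\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hanusch proved that, under a regular and separately analytic Lie group action, an analytic curve either runs along an orbit of a one-parameter subgroup (it is exponential) or contains a segment without symmetries (it is free). We give a short, self-contained proof under the same hypotheses. On a curve that is not free, nested intervals produce group elements that tend to the identity and slide a fixed arc along the curve. The limit argument from Cartan's closed subgroup theorem turns them into a one-parameter subgroup. We also reprove the uniqueness of its generator and the decomposition theorem for free immersive curves. The shift, flip and mirror cases of the latter are read off from the action of $\ZZ$, the infinite dihedral group or $\ZZ_2$ on a line.
\end{abstract}

\tableofcontents

\section{Introduction}

In loop quantum gravity, connections are described by their holonomies along analytic curves. For a connection that is invariant under a symmetry group, each overlap of a curve with one of its translates forces a relation between holonomies. Symmetry reduction thus leads to the question of which overlaps are possible. In his thesis \cite{Thesis}, Hanusch singled out two kinds of curves, now called exponential and free. He showed that every embedded analytic curve is of one of these kinds if the action is analytic, has normal stabilizers, and is either proper or both transitive and pointwise proper. Fleischhack \cite{FH} extended this to all pointwise proper analytic actions, by an abstract classification of the sets of reparametrizations that overlaps induce. The most general result known to us is that of \cite{H}, which covers arbitrary analytic curves and regular actions. The purpose of this paper is to give a simpler proof of that result.

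We use the terminology of \cite{H}. Let $\wm\colon G\times M\to M$, $(g,x)\mapsto g\cdot x$, be a left action of a Lie group $G$ with Lie algebra $\mg$ on an analytic manifold $M$, such that the maps $g\mapsto g\cdot x$ are continuous. Write $G_x$ for the stabilizer of $x$, and $G_{[x]}:=\bigcap_{g\in G}G_{g\cdot x}$ for the pointwise stabilizer of its orbit. The action is called
\begin{itemize}
\item \textbf{analytic in $M$} iff all the maps $x\mapsto g\cdot x$ are analytic, and \textbf{separately analytic} iff, in addition, all the maps $g\mapsto g\cdot x$ are analytic;
\item \textbf{sated} iff there are no three distinct points $x,y,z$ and elements $g_n\in G$ with $g_n\cdot y\to x$ and $g_n\cdot z\to x$;
\item \textbf{stable} iff, whenever $g_n\cdot x\to x$ with $g_n\notin G_x$, there are $h_n,h_n'\in G_{[x]}$ for which $h_ng_nh_n'$ has a convergent subsequence;
\item \textbf{regular} iff it is both sated and stable.
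\end{itemize}
For $x\in M$ and $X\in\mg$, put $\gamma_X^x(t):=\exp(tX)\cdot x$. For analytic immersive curves $\delta,\delta'$, the relation $\delta\cpsim\delta'$ means that $\delta(J)=\delta'(J')$ for some open intervals $J,J'$ on which $\delta$ and $\delta'$, respectively, are embeddings. An analytic curve $\gamma\colon D\to M$ is called
\begin{itemize}
\item \textbf{exponential} (w.r.t.\ $(x,X)$) iff $\gamma=\gamma^x_X\circ\rho$ for an analytic map $\rho\colon D\to\RR$;
\item a \textbf{free segment} iff it is immersive, and $g\cdot\gamma\cpsim\gamma$ implies $g\cdot\gamma=\gamma$;
\item \textbf{free} iff its restriction to some subinterval is a free segment.
\end{itemize}
The main theorem of \cite{H} is the following dichotomy.

\begin{customthm}{A}\label{A}
Let $\wm$ be regular and separately analytic. Then every analytic curve in $M$ is exponential or free, and no curve is both.
\end{customthm}

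\noindent
It comes with a uniqueness statement, in which $\mg_\gamma$ denotes the Lie algebra of the closed subgroup $G_\gamma:=\{g\in G\mid g\cdot\gamma=\gamma\}$.

\begin{custompr}{B}\label{B}
Let $\wm$ be sated and separately analytic, and let the non-constant curve $\gamma$ be exponential w.r.t.\ $(x,X)$. Then the pairs w.r.t.\ which $\gamma$ is exponential are exactly the $(y,Y)$ with
\[
y\in\exp(\RR X)\cdot x\qquad\text{and}\qquad Y\in\RR_{\neq0}\,X+\mg_\gamma .
\]
\end{custompr}

The proof of Theorem \ref{A} in \cite[Sect.\ 3 and Appendix B]{H} fixes a point of the curve and selects group elements that produce overlaps ever closer to it. This sequence is modified in several rounds, until its members move the point, preserve the orientation, shift to the right, and tend to the identity. Their iterates are then tracked along the curve, and a quotient Lie group is used to verify an approximation property that characterizes exponential curves.

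We take three ideas from that proof. Satedness gives the overlaps a common domain, stability yields a convergent sequence, and the one-parameter subgroup arises as a limit of powers of small elements. The last idea goes back to the standard proof of Cartan's closed subgroup theorem; Della Sala \cite{DS} makes a similar passage from a non-isolated identity to an integral curve, for homogeneous plane curves. The following observations let us dispense with the remaining steps.
\begin{itemize}
\item The point $x$ can be chosen \emph{after} the group elements, so that none of them fixes it (Lemma \ref{nested}). Orientations and shift directions then play no role.
\item The group $G_{[x]}$ fixes a sequence of points that accumulates on the curve, hence the whole curve. So we need not show first that the curve lies in an orbit.
\item The iterates of a small element cannot leave the curve as long as they stay in a fixed open subset of $M$ (Lemma \ref{cartan}). So we need not know where on the curve they are.
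\end{itemize}
One lifting lemma (Lemma \ref{lift}) takes care of continuing overlaps and reparametrizations. We use no result of \cite{Thesis,FH,H}. Theorem \ref{A} rests only on the identity theorem, the inverse function theorem, and the fact that closed subgroups are Lie subgroups.

We also reprove the description of the free case given in \cite{H}. Roughly, a $\tau$-decomposition splits a curve into two free halves that mirror each other, and an $A$-decomposition tiles it by translates of the free segment $\gamma|_A$. The definitions and a more detailed statement are in Sect.\ \ref{decdef}.

\begin{customthm}{C}\label{C}
Let $\wm$ be sated and analytic in $M$, and let $\gamma$ be a free analytic immersion of an open interval that is not a free segment. Then exactly one of the following holds:
\begin{itemize}
\item $\gamma$ has a $\tau$-decomposition, and this is unique.
\item $\gamma$ has a compact maximal interval. Each such interval $A$ carries a unique $A$-decomposition, and $\gamma$ is either positive or negative.
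\end{itemize}
\end{customthm}

\noindent
Instead of building the decomposition piece by piece, we continue the curve analytically as far as possible, so that its overlaps become a group acting on a line. The continuation is the classical one by germs; for plane curves, another construction is given in \cite{NP}. Cyclic and dihedral groups already appear in \cite{FH}, where the overlaps of an embedded path under a pointwise proper action are modelled on subgroups of $\mathrm{O}(2)$.

\medskip\noindent
The sections are arranged as follows.
\begin{itemize}
\item Sect.\ \ref{prelim} contains the lifting lemma and the basic facts on exponential curves, including Proposition \ref{B}.
\item Sect.\ \ref{class} contains the proof of Theorem \ref{A}. It does not depend on Sect.\ \ref{uniq}.
\item Sect.\ \ref{dec} contains the proof of Theorem \ref{C}. It does not depend on Sect.\ \ref{expo} or Sect.\ \ref{class}.
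\end{itemize}

\section{Preliminaries}\label{prelim}

\subsection{Conventions}

Manifolds are finite-dimensional, Hausdorff and without boundary. They need not be second countable. Intervals have non-empty interior; the letters $I,J$ stand for open and $K,L$ for compact intervals. A map on an arbitrary interval is analytic (immersive) iff it has an analytic (immersive) extension to an open interval. The action $\wm$ is always analytic in $M$. Joint continuity of $\wm$ is never used. We need three elementary facts.
\begin{itemize}
\item[(F1)] Let $\gamma\colon D\to M$ be analytic. If $g$ fixes $\gamma(t)$ for all $t$ in a set that has an accumulation point in $D$, then $g\in G_\gamma$. This is the identity theorem for $\gamma$ and $g\cdot\gamma$. In particular, all subcurves of $\gamma$ have the same stabilizer.
\item[(F2)] If $c$ is an analytic curve with $\dot c(s)\neq0$, then the inverse function theorem gives an analytic chart $\psi$ around $c(s)$ with $\psi(c(r))=(r,0)$ for $r$ near $s$. In particular, a non-constant analytic curve is an embedding on some open subinterval.
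\item[(F3)] If $\wm$ is sated, then no sequence $g_n$ \emph{contracts} a non-constant continuous curve $\delta$, in the sense that $g_n\cdot\delta(t)\to x$ for all $t$ and a single point $x$. Indeed, the image of $\delta$ is infinite, so it contains two points different from $x$.
\end{itemize}

\subsection{Analytic Curves}

Let $c\colon I\to M$ be an analytic immersion, and $\gamma\colon I'\to M$ an analytic curve. A \textbf{lift} of $\gamma$ through $c$ is a continuous map $\rho\colon B\to I$, defined on an interval $B\subseteq I'$, with $\gamma|_B=c\circ\rho$.

\begin{lemma}\label{lift}
\begin{enumerate}
\item[\rm a)] Assume $\gamma(t_n)=c(s_n)$, where $t\neq t_n\to t\in I'$ and $s_n\to s\in I$. Then there is an analytic lift $\sigma$ on an open interval around $t$, with $\sigma(t_n)=s_n$ for all large $n$.
\item[\rm b)] Every lift extends to an analytic lift $\rho\colon J\to I$ on an open interval with the following property: if $b\in I'$ is an endpoint of $J$, then $\rho(t)$ tends to $\inf I$ or to $\sup I$ as $t\to b$.
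\end{enumerate}
\end{lemma}

\begin{proof}
a) By continuity, $\gamma(t)=c(s)$. Take a chart $\psi=(\psi_1,\psi')$ as in (F2), with $\psi_1$ the first coordinate. The analytic map $\psi'\circ\gamma$ vanishes at $t_n$ for large $n$, hence near $t$. So $\sigma:=\psi_1\circ\gamma$, restricted to a small interval around $t$, is as required.

b) The set on which two lifts agree is closed in the intersection of their domains, and it is open there because $c$ is locally injective. So two lifts that agree at one point can be glued. Hence the given lift has a largest extension $\rho\colon B\to I$.

Suppose that $t_n\in B\setminus\{b\}$ tends to $b\in I'$, and that $\rho(t_n)$ converges in $I$. The lift $\sigma$ from a) can be glued to $\rho$. By maximality, $b$ is an interior point of $B$, and $\rho=\sigma$ near $b$. Applied to each $b\in B$, this shows that $B$ is open and $\rho$ is analytic. It also shows that $\rho$ has no cluster value in $I$ at an endpoint $b\in I'$ of $B$. The intermediate value theorem now gives the claim.
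\end{proof}

\subsection{Exponential Curves}\label{expo}

In this subsection, $\wm$ is sated and separately analytic.

\subsubsection{Basic Properties}

The analytic curve $c=\gamma_X^x$ satisfies
\begin{equation}\label{flow}
\exp(sX)\cdot c(t)=c(s+t)\qquad\forall\, s,t\in\RR .
\end{equation}
So if $\dot c$ vanishes somewhere, it vanishes everywhere: $c$ is constant or an immersion.

\begin{lemma}\label{global}
Let $c=\gamma_X^x$ be non-constant, and let $\gamma\colon D\to M$ be analytic. If $\gamma$ has a lift through $c$ on some subinterval of $D$, then $\gamma$ is exponential w.r.t.\ $(x,X)$.
\end{lemma}

\begin{proof}
Extend $\gamma$ to an open interval $I'$, and extend the lift to $\rho\colon J\to\RR$ by Lemma \ref{lift}.b). It suffices to show $J=I'$. Otherwise $J$ has an endpoint $b\in I'$, at which $\rho$ tends to $\pm\infty$; we treat the case $+\infty$. For every neighbourhood $W$ of $b$, the set $\rho(J\cap W)$ contains a half-line $[r,\infty)$. Hence $c(s)\to\gamma(b)$ as $s\to\infty$. By \eqref{flow}, the sequence $\exp(nX)$ contracts $c$, contrary to (F3).
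\end{proof}

\begin{lemma}\label{notboth}
An exponential curve is not free.
\end{lemma}

\begin{proof}
Let $\gamma=c\circ\rho$ with $c=\gamma^x_X$, and let $\delta$ be an immersive subcurve. Choose an open interval $J$ on which $\delta$ is an embedding. Then $\rho$ maps $J$ homeomorphically onto an open interval $J'$ on which $c$ is injective. For small $s>0$, the interval $J'':=J'\cap(J'-s)$ is non-empty. By \eqref{flow}, $g:=\exp(sX)$ maps $c(J'')$ onto $c(J''+s)$ and moves each of its points. So $g\cdot\delta\cpsim\delta$ and $g\cdot\delta\neq\delta$.
\end{proof}

\subsubsection{Uniqueness}\label{uniq}

The next lemma, and its use in the second half of the proof of Proposition \ref{B}, follow the arguments in \cite{H}.

\begin{lemma}\label{rigid}
Let $c\colon\RR\to M$ be an immersion, and let $g\cdot c|_B=c\circ\mu$ for an increasing homeomorphism $\mu\colon B\to B'$ of intervals. If $\mu$ has a fixed point $a$, then $\mu=\id_B$.
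\end{lemma}

\begin{proof}
Suppose $\mu(b)\neq b$. After replacing $(g,\mu,b)$ by $(g^{-1},\mu^{-1},\mu(b))$ if necessary, $\mu(b)$ lies between $a$ and $b$. Then $\mu$ maps the interval between $a$ and $b$ into itself, and $\mu^n(b)$ converges monotonically to some $\ell$. For $t$ between $b$ and $\mu(b)$, the point $\mu^n(t)$ lies between $\mu^n(b)$ and $\mu^{n+1}(b)$. So $g^n\cdot c(t)=c(\mu^n(t))\to c(\ell)$, contrary to (F3).
\end{proof}

\begin{proof}[Proof of Proposition \ref{B}]
Write $\gamma=c\circ\rho$ with $c=\gamma^x_X$. As $\gamma$ is non-constant, the image of $\rho$ is an interval, so $G_c=G_\gamma$ by (F1).

Let $y=c(s)$ and $Y=\lambda X+Z$, with $\lambda\neq0$ and $Z\in\mg_\gamma$. The Lie product formula states that
\[
\exp(tY)=\lim_n\big(\exp(t\lambda X/n)\exp(tZ/n)\big)^n .
\]
Since $\exp(tZ/n)$ fixes $c$ pointwise, each term of this sequence maps $c(s)$ to $c(s+\lambda t)$. Thus $\gamma^y_Y(t)=c(s+\lambda t)$, and $\gamma$ is exponential w.r.t.\ $(y,Y)$.

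Conversely, let $\gamma=\gamma^y_Y\circ\sigma$ with $\sigma$ analytic. Then $\sigma$ is invertible on some subinterval, and there $\rho\circ\sigma^{-1}$ is a lift of $\gamma^y_Y$ through $c$. Lemma \ref{global} gives $\gamma^y_Y=c\circ\kappa$ with $\kappa\colon\RR\to\RR$ analytic. In particular, $y=c(\kappa(0))$. Moreover, $\dot\kappa$ has no zeros because $\gamma_Y^y$ is an immersion. For $g_t:=\exp((\kappa(0)-\kappa(t))X)\exp(tY)$, equation \eqref{flow} yields
\[
g_t\cdot c(\kappa(s))=c\big(\kappa(s+t)-\kappa(t)+\kappa(0)\big)\qquad\forall\, s\in\RR .
\]
The map $\kappa(s)\mapsto\kappa(s+t)-\kappa(t)+\kappa(0)$ is increasing and fixes $\kappa(0)$. So $g_t\in G_c=G_\gamma$ by Lemma \ref{rigid} and (F1). Differentiating at $t=0$ gives $Y-\dot\kappa(0)X\in\mg_\gamma$.
\end{proof}

\section{The Classification}\label{class}

Throughout this section, $\wm$ is sated and separately analytic. Sect.\ \ref{s31} gives a criterion for a curve to be exponential. Sect.\ \ref{s32} constructs a sequence of overlaps on a curve that is not free. Stability is used only in Sect.\ \ref{s33}, to connect the two.

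\subsection{Exponential Curves}\label{s31}

\begin{lemma}\label{cartan}
Let $\gamma\colon I\to M$ be an analytic embedding, and $L\subseteq I$ a compact interval. If there are $u_n\in G\setminus G_\gamma$ with $u_n\to e$ and $u_n\cdot\gamma(L)\subseteq\gamma(I)$, then $\gamma$ is exponential.
\end{lemma}

\begin{proof}
Fix a norm on $\mg$ and a vector space decomposition $\mg=\mc\oplus\mg_\gamma$. The map $\mc\times\mg_\gamma\ni(Y,Z)\mapsto\exp(Y)\exp(Z)$ is a local diffeomorphism at $0$. Since $u_n\notin G_\gamma$, we thus have for large $n$
\[
u_n\in\exp(\lambda_nX_n)\,G_\gamma\qquad\text{with}\qquad X_n\in\mc,\quad\|X_n\|=1,\quad 0<\lambda_n\to0 .
\]
So $\exp(\lambda_nX_n)$ maps $\gamma(L)$ into $\gamma(I)$ as well. After passing to a subsequence, $X_n$ converges to a unit vector $X\in\mc$. As $X\notin\mg_\gamma$, some element of $\exp(\RR X)$ is not in $G_\gamma$, and by (F1) it moves some $y\in\gamma(\innt\,L)$. Hence $c:=\gamma^y_X$ is non-constant.

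Since $\gamma$ is an embedding, there is an open set $U\subseteq M$ with $U\cap\gamma(I)=\gamma(\innt\,L)$. Choose $r>0$ such that $\exp(Y)\cdot y\in U$ whenever $\|Y\|\leq r$. Then
\begin{equation}\label{trap}
\exp(k\lambda_nX_n)\cdot y\in\gamma(L)\qquad\text{for all integers }k\text{ with }0\leq k\lambda_n\leq r .
\end{equation}
Indeed, this holds for $k=0$. If it holds for $k-1$, then the point in \eqref{trap} lies in $\exp(\lambda_nX_n)\cdot\gamma(L)\subseteq\gamma(I)$ and in $U$, hence in $\gamma(L)$.

For $t\in[0,r]$, take $k=\lfloor t/\lambda_n\rfloor$ in \eqref{trap} and let $n\to\infty$. As $\gamma(L)$ is compact, we obtain $c(t)\in\gamma(L)$. After shrinking $r$, the continuous map $\gamma^{-1}\circ c|_{[0,r]}$ is injective, because $c$ is an immersion. Its inverse is a lift of $\gamma$ through $c$, and Lemma \ref{global} applies.
\end{proof}

\subsection{Free Curves}\label{s32}

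\begin{lemma}\label{nested}
Let $\gamma\colon I\to M$ be an analytic embedding that is not free. Then there are $\tau\in I$ and $g_n\in G\setminus G_{\gamma(\tau)}$ with the following property: for each compact interval $K\subseteq I$ with $\tau\in\innt\,K$, there is a compact interval $L\subseteq I$ with $\tau\in\innt\,L$ such that
\begin{equation}\label{equi}
g_n\cdot\gamma(L)\subseteq\gamma(K)\qquad\text{for all large }n .
\end{equation}
\end{lemma}

\begin{proof}
Start with any compact interval $K_0\subseteq I$. Given $K_n$, the curve $\gamma|_{K_n}$ is not a free segment. So some $g_n$ satisfies $g_n\cdot\gamma|_{K_n}\cpsim\gamma|_{K_n}$ and moves a point of $\gamma(K_n)$. By continuity, $g_n$ moves every point of $\gamma(K_{n+1})$, for some compact interval $K_{n+1}\subseteq K_n$ of at most half the length. Let $\tau$ be the common point of the $K_n$. Then no $g_n$ fixes $\gamma(\tau)$. We may assume $\tau=0$.

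The relation $g_n\cdot\gamma|_{K_n}\cpsim\gamma|_{K_n}$ provides a lift of $g_n\cdot\gamma$ through $\gamma$ whose domain and range lie in $K_n$. Extend it to $\rho_n\colon J_n\to I$ by Lemma \ref{lift}.b). Then there are $s_n\in J_n$ with $s_n\to0$ and $\rho_n(s_n)\to0$.

It suffices to consider $K=[-\epsilon,\epsilon]$. Suppose that \eqref{equi} fails for every $L$. After passing to a subsequence, there are compact intervals $L_n\subseteq I$, shrinking to $0$, with $s_n\in L_n$ and $g_n\cdot\gamma(L_n)\not\subseteq\gamma(K)$. The interval $\rho_n(J_n\cap L_n)$ is not contained in $K$. This is clear if $L_n\subseteq J_n$; otherwise $J_n$ has an endpoint in $L_n$, and it follows from Lemma \ref{lift}.b). Since this interval contains $\rho_n(s_n)$, for large $n$ it contains $[\epsilon/2,\epsilon]$ or $[-\epsilon,-\epsilon/2]$. One of the two, say $B$, occurs for infinitely many $n$, and for these $n$ we have
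\[
g_n^{-1}\cdot\gamma(B)\subseteq\gamma(L_n).
\]
So a subsequence of $g_n^{-1}$ contracts $\gamma|_B$, contrary to (F3).
\end{proof}

\subsection{The Regular Case}\label{s33}

\begin{proof}[Proof of Theorem \ref{A}]
By Lemma \ref{notboth}, we only have to show that a curve $\gamma$ that is not free is exponential. If $\gamma$ is constant, take $X=0$. Otherwise, by (F2) and Lemma \ref{global}, we may replace $\gamma$ by a subcurve and assume that $\gamma\colon I\to M$ is an embedding. Take $\tau$ and $g_n$ from Lemma \ref{nested}, and put $x:=\gamma(\tau)$.

Since $K$ in \eqref{equi} can be arbitrarily small, we have $g_n\cdot x=\gamma(t_n)$ for large $n$, with $\tau\neq t_n\to\tau$. The points $\gamma(t_n)$ lie in the orbit of $x$, so $G_{[x]}$ fixes them. By (F1),
\[
G_{[x]}\subseteq G_\gamma .
\]
By stability, after passing to a subsequence, there are thus $h_n,h_n'\in G_\gamma$ such that $\tilde g_n:=h_ng_nh_n'$ converges to some $g\in G$.

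Now fix $K$ and $L$ as in \eqref{equi}, and discard finitely many $n$. As $h_n$ and $h_n'$ fix $\gamma$ pointwise, $\tilde g_n$ agrees with $g_n$ on $\gamma(L)$. In the limit, we obtain $g\cdot x=x$ and $g\cdot\gamma(L)\subseteq\gamma(K)$. Hence $g\cdot\gamma(L)=\gamma(L')$, where the compact interval $L'$ is the image of the continuous injection $\gamma^{-1}\circ(g\cdot\gamma|_L)$. The elements $u_n:=\tilde g_ng^{-1}$ satisfy
\[
u_n\to e,\qquad u_n\cdot\gamma(L')=g_n\cdot\gamma(L)\subseteq\gamma(I),\qquad u_n\cdot x=g_n\cdot x\neq x .
\]
By Lemma \ref{cartan}, $\gamma$ is exponential.
\end{proof}

\begin{corollary}
If $\wm$ is regular and separately analytic, then all subcurves of a free curve are free.
\end{corollary}

\begin{proof}
A free curve is non-constant, and so are its subcurves. A subcurve that is not free would be exponential by Theorem \ref{A}. Then the whole curve would be exponential by Lemma \ref{global}, contrary to Lemma \ref{notboth}.
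\end{proof}

\noindent
So the zeros of its derivative, which are isolated, cut a free curve into free immersive pieces. These are the subject of the next section.

\section{Decompositions}\label{dec}

\begin{convention}
In this section, $\wm$ is sated and analytic in $M$, and $\gamma\colon I=(i',i)\to M$ is an analytic immersion. We write $[g]$ for the class of $g$ in $G/G_\gamma$.
\end{convention}

\subsection{Basic Facts and Definitions}\label{decdef}

An interval $B\subseteq I$ is \textbf{free} iff $\gamma|_B$ is a free segment, and \textbf{maximal} iff it is maximal among the free intervals. An \textbf{overlap} is a pair $(g,\mu)$, where $g\in G$ and $\mu\colon B\to B'$ is an analytic diffeomorphism between subintervals of $I$ with $g\cdot\gamma|_B=\gamma\circ\mu$. Only the class $[g]$ is regarded as belonging to the data. We call $B$ the domain of the overlap, and say that $(g,\mu)$ is \textbf{part of} $(g',\mu')$ iff $[g]=[g']$ and $\mu$ is a restriction of $\mu'$. In these terms, the decompositions of \cite{H} are defined as follows.

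\begin{definition}
\begin{enumerate}
\item[1)] Let $\tau\in I$ be such that $I_-:=(i',\tau]$ and $I_+:=[\tau,i)$ are free. A \textbf{$\boldsymbol\tau$-decomposition} is an overlap $(g,\mu)$ with $[g]\neq[e]$ and $\mu\colon I_-\supseteq B\to B'\subseteq I_+$, such that $\mu(\tau)=\tau$, and $B=I_-$ or $B'=I_+$.

It is \textbf{faithful} iff every overlap with domain in $I_-$ is part of $(e,\id_{I_-})$ or of $(g,\mu)$.
\item[2)] Let $A\subseteq I$ be compact and free. An \textbf{$\boldsymbol A$-decomposition} is a family of overlaps $(g_n,\mu_n)$, $\mu_n\colon B_n\to A_n$, indexed by a set of consecutive integers that contains $0$ and $\pm1$, such that
\begin{itemize}
\item $(g_0,\mu_0)=(e,\id_A)$ and $[g_{\pm1}]\neq[e]$;
\item the $A_n$ are closed in $I$ and cover $I$, with $\max A_n=\min A_{n+1}$;
\item $B_n=A$ if $A_n$ is compact, and otherwise $B_n$ is a half-open subinterval of $A$ that contains an endpoint of $A$.
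\end{itemize}
It is \textbf{faithful} iff every overlap with domain in $A$ is part of exactly one $(g_n,\mu_n)$.
\end{enumerate}
\end{definition}

\noindent
We prove Theorem \ref{C} in the following more detailed form.

\begin{theorem}\label{detail}
Let $\gamma$ be free, but not a free segment. Then exactly one of three cases occurs.
\begin{itemize}
\item \textbf{Mirror case.} There is a $\tau$-decomposition. It is unique (including $\tau$) and faithful, and $I_\pm$ are the only maximal intervals.
\end{itemize}
In the other two cases, there is no $\tau$-decomposition, but there is a compact maximal interval. Each such interval $A$ has a unique $A$-decomposition, and this is faithful.
\begin{itemize}
\item \textbf{Shift case} ($\gamma$ is \textbf{positive}). All $\mu_n$ are increasing, and $[g_n]=[h^n]$ for a class $[h]$ that does not depend on $A$. Each point of $I$ is interior to some compact maximal interval.
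\item \textbf{Flip case} ($\gamma$ is \textbf{negative}). The sign of $\dot\mu_n$ is $(-1)^n$, and the $A_n$ are precisely the maximal intervals. The elements $g_{-1}$ and $g_1$ fix $\gamma(\min A)$ and $\gamma(\max A)$, respectively, and $[g_{\pm1}^{-1}]=[g_{\pm1}]$. For $n\geq1$, we have $[g_{\pm n}]=[g_{\pm1}\,g_{\mp1}\,g_{\pm1}\cdots]$ with $n$ alternating factors, whenever the index $\pm n$ occurs.
\end{itemize}
\end{theorem}

\subsection{The Group of Overlaps}

An \emph{arc} is the image of an analytic embedding of an open interval. Let $S_x$ denote the germ of the arc $S$ at $x\in S$, as a subset of $M$. Let $\mathcal A$ be the set of all these germs, and put $\pi(S_x):=x$. The sets $\{S_x\mid x\in S\}$ form a base of a topology on $\mathcal A$, and $\pi$ maps each of them homeomorphically onto $S$. The resulting charts are analytically compatible by Lemma \ref{lift}.b).

The space $\mathcal A$ is Hausdorff. Indeed, germs at different points are separated by means of $\pi$. If $S_x$ and $S_x'$ cannot be separated, then $x$ is an accumulation point of $S\cap S'$. By Lemma \ref{lift}.a), each of the two arcs then contains a neighbourhood of $x$ in the other, so $S_x=S'_x$.

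Thus $\mathcal A$ is an analytic $1$-manifold, and $\pi$ is an analytic immersion. The group $G$ acts on $\mathcal A$ by the analytic diffeomorphisms $S_x\mapsto(g\cdot S)_{g\cdot x}$. Sending $t$ to the germ of $\gamma((t-\epsilon,t+\epsilon))$ at $\gamma(t)$, for small $\epsilon$, defines a local analytic diffeomorphism $\hat\gamma\colon I\to\mathcal A$. Let $\Sigma$ be the component of $\mathcal A$ that contains $\hat\gamma(I)$, and let $p\colon\Lambda\to\Sigma$ be its universal covering.

We use the classification of $1$-manifolds \cite{Fr}: \emph{a connected Hausdorff $1$-manifold without boundary is homeomorphic to the circle, the real line, the open long ray, or the long line.} So $\Lambda$ is a linearly ordered set with the order topology, in which every $[a,b]$ with $a<b$ is order isomorphic to $[0,1]$. A lift $I\to\Lambda$ of $\hat\gamma$ is a local homeomorphism, hence strictly monotone. We use it to identify $I$ with an open interval of $\Lambda$, and order $\Lambda$ accordingly. Then
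\[
c:=\pi\circ p\colon\Lambda\to M
\]
is an analytic immersion that extends $\gamma$, and $G_c=G_\gamma$ by the identity theorem.

Let $\Gamma$ be the group of all analytic diffeomorphisms $\rho$ of $\Lambda$ such that $c\circ\rho=g\cdot c$ for some $g\in G$. We say that $g$ \emph{induces} $\rho$, and put $[\rho]:=[g]$. This class is well defined, and each of its representatives induces $\rho$. If $g$ and $g'$ induce $\rho$ and $\rho'$, then $gg'$ induces $\rho\rho'$.

\begin{lemma}\label{extend}
For each overlap $(g,\mu)$, the map $\mu$ extends to a unique $\rho\in\Gamma$, and $[\rho]=[g]$. An interval $B\subseteq I$ is free iff $[\rho]=[e]$ holds for all $\rho\in\Gamma$ with $\rho(\innt\,B)\cap\innt\,B\neq\emptyset$.
\end{lemma}

\begin{proof}
We have $g\cdot\hat\gamma=\hat\gamma\circ\mu$ on the interior of the domain of $\mu$, so $g$ maps $\Sigma$ onto itself. Lift $g|_\Sigma$ to a diffeomorphism $\rho$ of $\Lambda$ that agrees with $\mu$ at one interior point. Then $g$ induces $\rho$, and $\rho$ extends $\mu$ by the uniqueness of lifts to a covering space. The extension is unique by analyticity.

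Conversely, each $\rho\in\Gamma$ restricts to an overlap on every interval in $I\cap\rho^{-1}(I)$. The second statement follows, because by Lemma \ref{lift}.b) and (F2), the relation $g\cdot\gamma|_B\cpsim\gamma|_B$ holds iff there is an overlap $(g,\mu)$ with domain and range in $\innt\,B$.
\end{proof}

\begin{proposition}\label{normal}
Let $\gamma$ be free. Then either $\Gamma$ is trivial, or it is generated by a decreasing involution, or there is an increasing homeomorphism $\Lambda\to\RR$ that identifies $\Gamma$ with
\[
\{t\mapsto t+k\mid k\in\ZZ\}\qquad\text{or}\qquad\{t\mapsto 2k\pm t\mid k\in\ZZ\}.
\]
\end{proposition}

\begin{proof}
Choose a free open interval $J\subseteq I$ on which $\gamma$ is injective, and fix $t_0\in J$. If $\rho(J)$ meets $J$, then $c\circ\rho=c$ by Lemma \ref{extend}. So $\rho$ is the identity on $J\cap\rho^{-1}(J)$, hence on $\Lambda$. Therefore, the intervals $\rho(J)$ with $\rho\in\Gamma$ are pairwise disjoint.

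Each bounded interval of $\Lambda$ contains only finitely many points of the orbit $\Gamma(t_0)$. Otherwise, there is a strictly monotone convergent sequence $\rho_n(t_0)$. By disjointness, $\rho_n(J)$ lies between $\rho_{n-1}(t_0)$ and $\rho_{n+1}(t_0)$. So elements $g_n$ inducing $\rho_n$ contract $\gamma|_J$, contrary to (F3).

Let $\Gamma^+$ be the subgroup of increasing elements; its index is at most two. If $\Gamma^+$ is trivial, we are done. Otherwise, let $T\in\Gamma^+$ map $t_0$ to the next point of $\Gamma^+(t_0)$ on its right. No point of this orbit lies strictly between $T^k(t_0)$ and $T^{k+1}(t_0)$, and the $T^k(t_0)$ are unbounded in both directions. Hence $\Gamma^+=\langle T\rangle$, and $T(t)>t$ for all $t$. If $\Gamma=\Gamma^+$, extend an increasing homeomorphism $f\colon[t_0,T(t_0)]\to[0,1]$ to $\Lambda$ by the rule $f\circ T=f+1$.

Finally, let $\Gamma$ contain a decreasing element $R$. Each decreasing element has a fixed point. Its square lies in $\langle T\rangle$ and has a fixed point too, so it is the identity. Let $a$ and $b$ be the fixed points of $R$ and $S:=TR$. Since $S(a)=T(a)>a$, we have $a<b$, and $S$ maps $[a,b]$ onto $[b,T(a)]$. Extend an increasing homeomorphism $f\colon[a,b]\to[0,1]$ first to $[a,T(a)]$ by the rule $f\circ S=2-f$, and then to $\Lambda$ by the rule $f\circ T=f+2$. As $R^2=S^2=\id$ gives $ST=T^{-1}S$, the first rule holds on all of $\Lambda$. Since $S$ and $T$ generate $\Gamma$, the claim follows.
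\end{proof}

\subsection{Existence and Uniqueness of Decompositions}

\begin{proof}[Proof of Theorem \ref{detail}]
We use the coordinate on $\Lambda$ from Proposition \ref{normal}. Since $I$ is not free, Lemma \ref{extend} provides $\rho\in\Gamma$ with $[\rho]\neq[e]$. Let $F$ be the set of fixed points of decreasing elements of $\Gamma$. It is empty, a single point, or $\ZZ$. If $F\neq\emptyset$, then $\Gamma$ permutes the components of $\Lambda\setminus F$ simply transitively. Moreover, a decreasing element has non-trivial class, because $c$ is injective near its fixed point. So Lemma \ref{extend} describes the free intervals $B\subseteq I$ completely:
\begin{itemize}
\item If $F=\emptyset$, then $\Gamma$ is generated by $T\colon t\mapsto t+1$, and $[T]\neq[e]$. Here $B$ is free iff its length is at most $1$. In particular, $I$ has length greater than $1$.
\item If $F\neq\emptyset$, then $B$ is free iff $F\cap\innt\,B=\emptyset$. In particular, $F\cap I\neq\emptyset$.
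\end{itemize}
The map $\mu$ of a $\tau$-decomposition extends to a decreasing element of $\Gamma$ that fixes $\tau$. Since $I_\pm$ are free, a $\tau$-decomposition can therefore exist only if $F\cap I=\{\tau\}$.

\medskip\noindent
\emph{The mirror case: $F\cap I=\{\tau\}$.}
The maximal intervals are $I_\pm$. Let $R$ be the decreasing element that fixes $\tau$. One of the intervals $R(I_-)$ and $I_+$ contains the other. So the restriction of $R$ to $I_-\cap R(I_+)$ is a $\tau$-decomposition, and by the preceding remark it is the only one. It is faithful by Lemma \ref{extend}, because by simple transitivity only $\id$ and $R$ map a subinterval of $I_-$ into $I$.

\medskip\noindent
\emph{The shift case: $F=\emptyset$.}
The compact maximal intervals are the $A=[a,a+1]\subseteq I$, and their interiors cover $I$. Given $A$, put $\rho_n:=T^n$.

\medskip\noindent
\emph{The flip case: $|F\cap I|\geq2$.}
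The maximal intervals are the non-empty sets $[k,k+1]\cap I$ with $k\in\ZZ$, and at least one of them is compact. Given a compact one, $A$, let $\rho_{-1}$ and $\rho_1$ be the reflections at $\min A$ and $\max A$. Put $\rho_0:=\id$ and $\rho_{\pm n}:=\rho_{\pm1}\rho_{\mp1}\rho_{\pm1}\cdots$, with $n$ factors.

\medskip
In both of the last two cases, $n\mapsto\rho_n$ is a bijection $\ZZ\to\Gamma$, and $\rho_n(A)=A+n$. For each $n$ such that $A+n$ meets $I$, put
\[
A_n:=(A+n)\cap I,\qquad\mu_n:=\rho_n|_{\rho_n^{-1}(A_n)},\qquad[g_n]:=[\rho_n].
\]
This is an $A$-decomposition. The formulas for $\rho_n$ give the assertions on $\mu_n$ and $[g_n]$, with $[h]:=[T]$ in the shift case. The decomposition is faithful, because every overlap with domain in $A$ extends to exactly one $\rho_n$ by Lemma \ref{extend}.

Let $(g_n',\mu_n')$, with ranges $A_n'$, be any $A$-decomposition, and let $\rho_n'\in\Gamma$ extend $\mu_n'$. Then $A_n'=\rho_n'(A)\cap I$. This is clear if $A_n'$ is compact. Otherwise, $A_n'\subseteq\rho_n'(A)$ runs from an endpoint of $\rho_n'(A)$ to an end of $I$, which gives the same conclusion. Since the $A_n'$ are consecutive, cover $I$, and satisfy $A_0'=A$, the two decompositions have the same index set, and $\rho_n'=\rho_n$. Hence they coincide.
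\end{proof}

\end{document}
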